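\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{mdef}[mthm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title[Singular values of nonsmooth commutators]{Prescribed singular values and sharp Sobolev estimates for nonsmooth commutators}
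\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gimperlein and Goffeng proved that the commutator of an operator of order $0$ with a $C^\alpha$-function on an $n$-manifold gains $\alpha$ derivatives and has singular values $O(k^{-\alpha/n})$. We turn these estimates into characterizations. On the circle, every non-increasing sequence that is $O(k^{-\alpha})$ is exactly the singular value sequence of the commutator of the Szeg\"o projection with a $C^\alpha$-function. A single construction determines the singular value sequences of Hankel operators with symbols in $C^\alpha$ for every $0\le\alpha\le\infty$. On Riemannian manifolds of dimension at least two and on contact manifolds we find, up to constants, every singular value of a non-degenerate commutator acting from $W^s$ to $W^{s+\alpha}$, for all $s$ in the closed interval $[-\alpha,0]$.
\end{abstract}

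\maketitle

\section{Introduction}

Let $Q$ be a pseudo-differential operator of order $0$ on a closed $n$-dimensional Riemannian manifold $M$, and let $0<\alpha<1$. The first main theorem of Gimperlein and Goffeng \cite[Theorem 3]{GG} consists of the estimates
\begin{align}
\|[Q,a]\|_{W^s(M)\to W^{s+\alpha}(M)}&\le C\|a\|_{C^\alpha}, &&-\alpha<s<0,\label{gga}\\
\mu_k([Q,a])&\le C\|a\|_{C^\alpha}(k+1)^{-\alpha/n}, &&k\ge0.\label{ggb}
\end{align}
They use them to compute Dixmier traces, and they show with Weierstrass functions on the circle that the singular values in \eqref{ggb} need not obey a Weyl law, even after logarithmic averaging.

This raises two questions. Which sequences allowed by \eqref{ggb} actually occur? And what are the singular values of the operator in \eqref{gga}? We answer the first question exactly on the circle: all of them occur. We answer the second up to constants in higher dimensions, including at the endpoints $s=0$ and $s=-\alpha$ where \eqref{gga} fails.

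\subsection{Commutators on circles and on higher-dimensional manifolds}

For an operator between Hilbert spaces we put $\mu_k(A)=\inf\{\|A-F\|:\operatorname{rank}F\le k\}$, $k\ge 0$, and $\mu_k(A)=\infty$ if $A$ is unbounded. The Schatten and weak Schatten ideals are $\cL^p$ and $\cL^{p,\infty}$.

On $S^1$, let $P$ be the Szeg\"o projection and $H_a=Pa(1-P)$ the Hankel operator with symbol $a$. If $a$ lies in the disc algebra, then $[P,a]=H_a$, and we write $E_n(a)$ for the uniform distance from $a$ to the polynomials of degree at most $n$. Such a polynomial gives a Hankel operator of rank at most $n$, so $\mu_n([P,a])\le E_n(a)$.

In higher dimensions we treat two geometries at once.

\begin{mdef}\label{setting}
A \emph{manifold of homogeneous dimension $d$} is a closed connected manifold $M$ which is either Riemannian of dimension $d\ge2$, or contact of dimension $d-1\ge 3$ with a metric on the contact distribution. We write $\varrho$ for the distance, $\nabla$ for the gradient, $W^s$ for the Sobolev scale of $\Delta=\nabla^*\nabla$ and $\Psi^m$ for the pseudo-differential operators of order $m$. In the contact case these are the Carnot--Carath\'eodory distance, the horizontal gradient and Sobolev scale, and the Heisenberg calculus.

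An operator $Q\in\Psi^0$ with kernel $K_Q$ is \emph{non-degenerate} if there are $c,r_0>0$ such that for all $x\in M$ and $0<r\le r_0$ some $y$ with $\varrho(x,y)\ge r$ satisfies $|K_Q(x,y)|\ge cr^{-d}$, and if the same holds for $Q^*$.
\end{mdef}

A classical operator is non-degenerate if its principal symbol is non-constant on every cosphere. Indeed, the leading homogeneous term of $K_Q(x,\cdot)$ is then non-zero for every $x$. The Szeg\"o projection of the contact sphere $S^{2m-1}$ is non-degenerate too, as its kernel has modulus comparable to $\varrho^{-d}$.

\begin{mdef}\label{kdef}
Let $0<\alpha<1$, $-\alpha\le s\le0$ and $p=d/(1-\alpha)$. If $-\alpha<s<0$, let $X=C^\alpha(M,\varrho)$, with the H\"older seminorm $[\,\cdot\,]_X$. If $s\in\{-\alpha,0\}$, let $X$ be the BMO--Sobolev space of Strichartz \cite{St}, with seminorm
\[
[a]_X=\sup_{B\text{ ball}}\Omega(a,B),\qquad
\Omega(a,B)^2=\frac1{|B|}\int_B\int_B\frac{|a(x)-a(y)|^2}{\varrho(x,y)^{d+2\alpha}}\rd x\rd y .
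\]
In both cases we set
\[
\cK_k(a)=\inf\big\{[a-g]_X+(k+1)^{-1/p}\|\nabla g\|_{L^p}:\ g\in\Lip(M,\varrho)\big\}.
\]
\end{mdef}

\subsection{Main results}

Our main theorem says that the singular values can be prescribed arbitrarily by a symbol for which the inequality $\mu_n\le E_n$ is nearly reversed.

\begin{mthm}\label{inverse}
There are absolute constants $C,c>0$ with the following property. For every sequence $s_0\ge s_1\ge\cdots$ tending to $0$ there is a function $a$ in the disc algebra such that
\[
\mu_k([P,a])=s_k\qquad\text{for all }k\ge0,
\]
$\|a\|_{L^\infty}\le Cs_0$, and
\begin{equation}\label{approx}
E_n(a)\le C\sum_{k=0}^\infty(s_k-s_{k+1})\,\e^{-cn/(k+1)}\qquad\text{for all }n\ge0.
\end{equation}
\end{mthm}

No regularity of the sequence is assumed, so multiplicities, clusters and gaps are arbitrary. The function $a$ does not depend on a choice of smoothness class, and we obtain the whole scale at once.

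\begin{mcor}\label{classes}
Let $(s_k)$ be non-negative and non-increasing, and let $0\le\alpha\le\infty$. There is an $a\in C^\alpha(S^1)$ with $\mu_k(H_a)=s_k$ for all $k$ if and only if
\begin{enumerate}
\item[a)] $s_k\to0$, when $\alpha=0$;
\item[b)] $s_k=O(k^{-\alpha})$, when $0<\alpha<\infty$ is not an integer;
\item[c)] $\sum_k(k+1)^{2\alpha-1}s_k^2<\infty$, when $\alpha$ is a positive integer;
\item[d)] $s_k=O(k^{-m})$ for every $m$, when $\alpha=\infty$.
\end{enumerate}
Lipschitz symbols give the same sequences as $C^1$-symbols. In a), b) and d), $H_a$ may be replaced by $[P,a]$. In b) one can take $\|a\|_{C^\alpha}\le C_\alpha\sup_k(k+1)^\alpha s_k$.
\end{mcor}

Part b) says that \eqref{ggb} is the only constraint on the singular values of $[P,a]$. For instance, there is an $a\in C^\alpha$ with the exact Weyl law $\mu_k([P,a])=(k+1)^{-\alpha}$. The next corollary concerns the operators whose Dixmier traces are computed in \cite[Theorem 5]{GG}.

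\begin{mcor}\label{traces}
For every positive $G\in\cL^{1,\infty}$ there is a real $a\in C^{1/2}(S^1)$ such that $P[a,P][P,a]$ and $G$ have the same non-zero eigenvalues, with multiplicities.
\end{mcor}

Thus every way in which a positive operator can fail to be measurable already occurs for these operators. This completes the picture suggested by the examples in \cite[Corollary 6]{GG}.

Corollary \ref{classes} cannot hold for non-degenerate operators in higher dimensions, where $[Q,a]\in\cL^d$ forces $a$ to be constant \cite{JW,Hy1}. There we sharpen \eqref{gga} instead.

\begin{mthm}\label{sobolev}
Let $M$ have homogeneous dimension $d$, and let $Q\in\Psi^0$, $0<\alpha<1$ and $-\alpha\le s\le0$. There is a constant $C$ such that for all $a\in L^\infty(M)$ and $k\ge0$:
\begin{enumerate}
\item[a)] $\mu_k\big([Q,a]:W^s\to W^{s+\alpha}\big)\le C\cK_k(a)$;
\item[b)] $\cK_k(a)\le C\mu_k\big([Q,a]:W^s\to W^{s+\alpha}\big)$, if $Q$ is non-degenerate.
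\end{enumerate}
\end{mthm}

Taking $k=0$ and $g=0$ gives \eqref{gga}, now also on contact manifolds, and \eqref{ggb} with exponent $\alpha/d$ follows from it as in \cite{GG}. For non-degenerate $Q$, the operator is bounded exactly when $a\in X$, and compact exactly when $a$ is in the closure of the Lipschitz functions in $X$. Moreover, $(k+1)^{1/p}\mu_k$ is comparable to a non-decreasing sequence.

\subsection{Inverse spectral problems and earlier commutator estimates}

Without any control of the symbol, the inverse problem is classical. Khrushchev and Peller asked which operators are moduli of Hankel operators, and Treil gave the complete answer \cite{Tr}; see also \cite{MPT,Pe}. We use the method of balanced realizations, which Ober \cite{Ob} brought to this problem. Lemma \ref{balanced} below is a standard instance of it, and similar matrices appear in Pocovnicu's work on the Szeg\"o equation \cite{Poc}.

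G\'erard and Grellier parametrized all compact Hankel operators with given singular values \cite{GeGr1,GeGr2}. In \cite{GeGr3} they showed that smooth and very rough symbols coexist in one isospectral set, and they obtained analytic symbols for rapidly decreasing data without small gaps. That is the closest earlier result to Theorem \ref{inverse} known to us. Peller's Besov criteria \cite{Pe} hold for all symbols in an isospectral set, and do not give H\"older continuity. What is new here is a choice of parameters for which the symbol can be estimated uniformly in the gaps. Further non-measurable Hankel operators were constructed in \cite{EZ,GU}.

For model operators on $\R^n$, the case $k=0$ of Theorem \ref{sobolev} goes back to Murray \cite{Mu}, Janson--Peetre \cite{JP} and Youssfi \cite{Yo}, and \cite{JP} also treats Schatten classes. Frank, Sukochev and Zanin \cite{FSZ} characterized when $[\Delta^{\alpha/2},a]$ belongs to the critical ideal $\cL^{p,\infty}$ and proved a Weyl law in that case. On $L^2$, Schatten--Lorentz classes of commutators were described by Rochberg--Semmes \cite{RS} and, on metric spaces, by Hyt\"onen \cite{Hy1}, who has also found the order of the singular values at the critical rate \cite{Hy2}. Theorem \ref{sobolev} concerns each singular value in the Sobolev scale, with no assumption on the rate of decay. Its proof borrows a splitting argument from Cwikel \cite{Cw} and the localized test functions from \cite{RS}. The final absorption step is similar to one in \cite{Hy2}.

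\subsection*{Contents of the paper}

Section \ref{circlesec} proves Theorem \ref{inverse} and its corollaries. Section \ref{sobsec} is independent of it and proves Theorem \ref{sobolev}.

\section{Hankel operators with prescribed singular values on $S^1$}\label{circlesec}

We first write down a family of rational symbols with given singular values. We then choose the free parameters so that the poles keep a controlled distance from the circle. The computations take place in the upper half-plane, with $\zeta=(z-i)/(z+i)$ as the coordinate on the disc. Implicit constants are absolute until Subsection \ref{corsec}.

\subsection{A family of rational symbols}\label{ratsec}

Fix positive numbers $s_k,b_k$ and distinct real numbers $x_k$, $0\le k<N$. View $b$ as a column vector and put
\[
S=\operatorname{diag}(s_k),\quad K=\Big(\frac{b_kb_l}{s_k+s_l}\Big)_{k,l},\quad T=K+i\operatorname{diag}(x_k),\quad u(z)=b^{\top}(T-iz)^{-1}b .
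\]
Then $T^\top=T$, and
\begin{equation}\label{lyap}
KS+SK=bb^\top,\qquad \langle Kw,w\rangle=\int_0^\infty\Big|\sum_kb_kw_k\e^{-s_k\xi}\Big|^2\rd\xi\ge0 .
\end{equation}

\begin{lem}\label{balanced}
The rational function $a(\zeta)=u(z)$ has no poles in the closed unit disc, and the non-zero singular values of $[P,a]$ are $s_0,\dots,s_{N-1}$.
\end{lem}

\begin{proof}
If $Tw=\lambda w$ with $w\ne0$, then $\Re\lambda\,\|w\|^2=\langle Kw,w\rangle\ge0$. Equality would give $Kw=0$. Then $w$ would be an eigenvector of $\operatorname{diag}(x_k)$, hence a multiple of a basis vector, contradicting $K_{kk}>0$. So $\e^{-tT}$ decays exponentially, and for $\Im z\ge0$
\[
u(z)=\int_0^\infty\e^{izt}h(t)\rd t,\qquad h(t)=b^\top\e^{-tT}b .
\]
By the Cayley and Fourier transforms, $H_a$ has the same non-zero singular values as the operator on $L^2(\R_+)$ with kernel $h(t+t')$. This operator is $UV$, where $(Uw)(t)=b^\top\e^{-tT}w$ and $Vf=\int_0^\infty\e^{-tT}bf(t)\rd t$. By \eqref{lyap}, $TS+ST^*=T^*S+ST=bb^\top$. Hence
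\[
VV^*=-\int_0^\infty\frac{\mathrm d}{\mathrm dt}\big(\e^{-tT}S\e^{-tT^*}\big)\rd t=S,
\]
and likewise $U^*U=S$. By polar decomposition, $UV=U_0SV_0^*$ with isometries $U_0,V_0$.
\end{proof}

For any $z\in\C$ at which $T-iz$ is invertible, define
\[
v=(T-iz)^{-1}b,\qquad g(t)=1-\sum_k\frac{b_kv_k}{s_k+t},\qquad \Gamma=\sup_{t>0}\big(|g(t)|+t|g'(t)|\big)<\infty .
\]
The $k$th row of the equation $(T-iz)v=b$ reads
\begin{equation}\label{row}
i(x_k-z)v_k=b_k\,g(s_k).
\end{equation}
Thus the indices interact only through $g$. The following bound on $g$ does not depend on the gaps between the $s_k$.

\begin{lem}\label{energy}
We have $\Gamma^2\le2+4\max(0,-\Im z)\sum_k|v_k|^2/s_k$.
\end{lem}

\begin{proof}
Fix $t>0$ and let $w=(S+t)^{-1}v$, so that $g(t)=1-b^\top w$. By \eqref{lyap}, $2\Re\langle Kv,w\rangle=|b^\top w|^2+2t\langle Kw,w\rangle$. Pairing $(T-iz)v=b$ with $w$ and taking real parts therefore gives
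\[
|g(t)|^2+2t\langle Kw,w\rangle=1-2\,\Im z\sum_k\frac{|v_k|^2}{s_k+t}.
\]
Also $g'(t)=\int_0^\infty\e^{-t\xi}\sum_kb_kw_k\e^{-s_k\xi}\rd\xi$, so $|g'(t)|^2\le\langle Kw,w\rangle/(2t)$ by the Cauchy--Schwarz inequality. Hence $|g(t)|^2+t^2|g'(t)|^2$ is at most the left-hand side of the identity, and the lemma follows.
\end{proof}

\subsection{Equidistributed nodes}

We need nodes for which Cauchy sums over all initial segments exhibit cancellation.

\begin{lem}\label{nodes}
There are $\xi_0,\xi_1,\ldots\in[-1,1]$ such that for every $m\ge1$:
\begin{enumerate}
\item[a)] $|\xi_k-\xi_l|>1/(2m)$ for $k<l<m$;
\item[b)] for all $z\in\C$ and $0<\delta\le1/m$,
\[
\Big|\sum_{k<m,\ |\xi_k-z|>\delta}\frac1{\xi_k-z}\Big|\lesssim\frac1\delta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $k=\sum_i\epsilon_i2^i$ with $\epsilon_i\in\{0,1\}$, let $y_k=\sum_i\epsilon_i2^{-i-1}$. This is the van der Corput sequence. Let $\phi(x)=\max(0,1-|x|)$ and $F(x)=\int_{-1}^x\phi$, and define $\xi_k\in[-1,1]$ by $F(\xi_k)=y_k$. Choose $r$ with $2^{r-1}<m\le2^r$. The $y_k$, $k<m$, are distinct multiples of $2^{-r}$, and $F$ is $1$-Lipschitz. This proves a).

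Let $\nu$ be the sum of the unit masses at $\xi_0,\dots,\xi_{m-1}$, minus $m\phi\rd x$. We claim that for every bounded interval $J$,
\begin{equation}\label{disc}
|\nu(J)|\lesssim\log(2+m|J|).
\end{equation}
The point $y_k$ lies in a given half-open dyadic interval of length $2^{-i}$ exactly when $k$ lies in a certain residue class modulo $2^i$. The number of such $k<m$ thus differs from $m2^{-i}$ by at most $1$. The interval $F(J\cap[-1,1])$ has length at most $|J|$. It is a disjoint union of at most two intervals of length at most $2^{-r}$, and of dyadic intervals with lengths between $2^{-r}$ and $|J|$, at most two of each length. Each piece contributes $O(1)$, which proves \eqref{disc}.

Put $x_*=\Re z$ and $\kappa(x)=(x-\bar z)/\max(|x-z|,\delta)^2$. By a), the sum in b) differs from $\sum_{k<m}\kappa(\xi_k)$ by $O(1/\delta)$. Since $|\kappa'(x)|\le\max(|x-x_*|,\delta)^{-2}$, integration by parts and \eqref{disc} give
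\[
\Big|\int\kappa\rd\nu\Big|\lesssim\int_\R\frac{\log(2+|x|/\delta)}{\max(|x|,\delta)^2}\rd x\lesssim\frac1\delta .
\]
It remains to show that $|\int\kappa\phi|\lesssim1$. We have $|\kappa(x)|\le|x-x_*|^{-1}$ and $\phi$ is Lipschitz, so up to $O(1)$ this integral equals $\phi(x_*)\int_{|x-x_*|\le1}\kappa$. The latter is bounded, because $\Re\kappa$ is odd about $x_*$ and $\int|\Im\kappa|\le\pi$.
\end{proof}

\subsection{Construction of the symbol}

Let $(s_k)$ be as in Theorem \ref{inverse}. By homogeneity we may assume $s_0=1$. Put $N_j=\#\{k:s_k>2^{-j-1}\}$ for $j\ge-1$, and divide the non-zero terms into the classes
\[
\cC_j=\{k:2^{-j-1}<s_k\le2^{-j}\}=\{k:N_{j-1}\le k<N_j\},\qquad j\ge0 .
\]
For $k\in\cC_j$ we choose
\[
\delta_k=\frac1{N_j},\qquad b_k=\sqrt{s_k\delta_k},\qquad x_k=\xi_k+3\,(j\bmod6)\in[-1,16].
\]
The translations keep classes with comparable singular values apart. The $x_k$ still satisfy Lemma \ref{nodes}a).

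Given $z\in\C$, call $k$ \emph{resonant} if $|x_k-z|\le\delta_k/4$. Each class contains at most one resonant index, and the classes $\cC_j$ that contain one all have the same $j$ modulo $6$. For the other indices, Lemma \ref{nodes}b) with $\delta=1/(4N_j)$ and summation by parts show that
\begin{equation}\label{abel}
\Big|\sum_{\substack{k\in\cC_j\\ \text{non-resonant}}}\frac{\delta_kf(s_k)}{x_k-z}\Big|\lesssim\sup_{2^{-j-1}\le t\le2^{-j}}\big(|f(t)|+t|f'(t)|\big)
\end{equation}
for every $f\in C^1(0,\infty)$. Here we used that $(s_k)$ is monotone, so that the right-hand side bounds the variation of $k\mapsto f(s_k)$ on $\cC_j$.

Fix $J\ge0$ and apply Subsection \ref{ratsec} to the indices $k<N_J$. Denote the resulting function by $u_J$, and set $u_{-1}=0$. With $\gamma_k=b_kv_k/s_k$, equation \eqref{row} becomes
\begin{equation}\label{row2}
i(x_k-z)\gamma_k=\delta_k\,g(s_k).
\end{equation}

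\begin{lem}\label{resonant}
If $T-iz$ is invertible, then $|\gamma_k|\lesssim\Gamma\delta_k/(\delta_k+|x_k-z|)$ for all $k<N_J$.
\end{lem}

\begin{proof}
For non-resonant $k$ this follows from \eqref{row2}. For resonant $k$ we must show that $|\gamma_k|\lesssim\Gamma$. Let $\psi(r)=r/(1+r)^2$, which satisfies $r|\psi'(r)|\le\psi(r)\le\min(r,1/r)$. By the definition of $g$,
\[
tg'(t)=\sum_l\gamma_l\,\psi(s_l/t).
\]
By \eqref{row2}, and by \eqref{abel} with $f=g\,\psi(\cdot/t)$, the non-resonant indices contribute at most $C\Gamma\sum_j\psi(2^{-j}/t)\lesssim\Gamma$. Hence
\[
\Big|\sum_{l\text{ resonant}}\gamma_l\,\psi(s_l/t)\Big|\lesssim\Gamma\qquad\text{for all }t>0 .
\]
Let $k$ be a resonant index with maximal $|\gamma_k|$, and take $t=s_k$. The term $l=k$ has modulus $|\gamma_k|/4$. The other resonant indices lie in distinct classes, whose numbers differ from that of the class of $k$ by non-zero multiples of $6$. Together they contribute at most $2|\gamma_k|\sum_{i\ge1}2^{1-6i}<|\gamma_k|/8$. Thus $|\gamma_k|\lesssim\Gamma$.
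\end{proof}

Lemmas \ref{energy} and \ref{resonant} combine to give bounds slightly beyond the unit circle.

\begin{prop}\label{increment}
There is an absolute constant $c>0$ such that $u_J-u_{J-1}$, as a function of $\zeta$, is holomorphic and $O(2^{-J})$ on the disc $|\zeta|\le\e^{c/N_J}$.
\end{prop}

\begin{proof}
The function is rational, so it suffices to prove the bound outside a finite set. We may therefore assume that $z\ne\infty$ and that $T-iz$ is invertible at both stages $J$ and $J-1$.

We first show that
\begin{equation}\label{poisson}
\sum_{k<N_J}\frac{\delta_k}{(\delta_k+|x_k-z|)^2}\lesssim\frac{N_J}{1+|z|^2}.
\end{equation}
This is clear for $|z|\ge32$. For the remaining $z$, note that the indices with $2^{-i-1}<\delta_k\le2^{-i}$ satisfy $k<2^{i+1}$. Their nodes are thus $2^{-i-2}$-separated, and they contribute $O(2^i)$. Summing over $2^i\le N_J$ gives \eqref{poisson}.

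Next, $|v_k|^2/s_k=|\gamma_k|^2/\delta_k$, and
\[
\frac{-2\,\Im z}{1+|z|^2}=\frac{|\zeta|^2-1}{|\zeta|^2+1}\le\frac{c}{N_J}\qquad\text{for }|\zeta|\le\e^{c/N_J}.
\]
Lemma \ref{energy}, Lemma \ref{resonant} and \eqref{poisson} now give $\Gamma^2\le2+Cc\,\Gamma^2$ on this disc. We fix $c$ with $Cc\le1/2$ and obtain $\Gamma\le2$.

Let $\tilde v$ and $\tilde g$ be the objects belonging to stage $J-1$, with $\tilde v$ extended by zeros. For $J=0$ we put $\tilde v=0$ and $\tilde g=1$. Since $N_{J-1}\le N_J$, we also have $|\tilde g|+t|\tilde g'|\le2$ on our disc. The vector $b-(T-iz)\tilde v$ has entries $0$ for $k<N_{J-1}$ and $b_k\tilde g(s_k)$ for $k\in\cC_J$. Since $T^\top=T$,
\[
u_J(z)-u_{J-1}(z)=v^\top\big(b-(T-iz)\tilde v\big)=\sum_{k\in\cC_J}s_k\,\tilde g(s_k)\,\gamma_k .
\]
The resonant term, if there is one, is $O(2^{-J})$ by Lemma \ref{resonant}. So is the sum of the other terms, by \eqref{row2} and by \eqref{abel} with $f(t)=t\,g(t)\tilde g(t)$.
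\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
By Proposition \ref{increment}, the functions $a_J(\zeta)=u_J(z)$ converge uniformly on the closed disc to a function $a$ with $\|a\|_{L^\infty}\lesssim1$. So $[P,a_J]\to[P,a]$ in norm, and Lemma \ref{balanced} gives $\mu_k([P,a])=s_k$ for all $k$.

If $f$ is holomorphic and bounded by $1$ on $|\zeta|\le R$, where $R>1$, then $E_n(f)\le R^{-n}$. To recall the proof of this classical fact, apply the Fourier multiplier $l\mapsto R^{-n-|l-n|}$ to $f(R\,\cdot)$. The multiplier is $R^{-n}$ times that of a modulated Poisson kernel, and the result differs from $f$ by a polynomial of degree less than $n$. With $N(t)=\#\{k:s_k>t\}$ we conclude that
\[
E_n(a)\lesssim\sum_{J\ge0}2^{-J}\e^{-cn/N_J}\le4\int_0^1\e^{-cn/N(t)}\rd t=4\sum_{k\ge0}(s_k-s_{k+1})\e^{-cn/(k+1)}.\qedhere
\]
\end{proof}

\subsection{Smoothness classes and Dixmier traces}\label{corsec}

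For every integer $m\ge1$ we have $\e^{-cn/(k+1)}\le C_m\min\big(1,\frac{k+1}{n+1}\big)^m$. Summation by parts in \eqref{approx} therefore gives
\begin{equation}\label{stechkin}
E_n(a)\le C_m(n+1)^{-m}\sum_{k\le n}(k+1)^{m-1}s_k .
\end{equation}

\begin{proof}[Proof of Corollary \ref{classes}]
The commutator of $P$ with a trigonometric polynomial of degree $n$ has rank at most $2n$. So the conditions in a), b) and d) are necessary, by the theorems of Weierstrass and Jackson. Conversely, let $a$ be given by Theorem \ref{inverse}. It is continuous, which settles a). If $s_k\le(k+1)^{-\alpha}$, then \eqref{stechkin} with $m>\alpha$ gives $E_n(a)\le C_\alpha(n+1)^{-\alpha}$. For non-integer $\alpha$, Bernstein's theorem \cite[Chapter 7]{DL} gives $\|a\|_{C^\alpha}\le C'_\alpha$. This proves b), and also d), because $a$ does not depend on $\alpha$.

Now let $\alpha\ge1$ be an integer. Comparing $H_a$ with the Hankel operator of the $n$th Fourier partial sum, we get $\sum_{k\ge n}\mu_k(H_a)^2\le\sum_{l>n}l|\hat a(l)|^2$. Multiplying by $(n+1)^{2\alpha-2}$ and summing over $n$ gives
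\[
\sum_k(k+1)^{2\alpha-1}\mu_k(H_a)^2\lesssim\|a^{(\alpha)}\|_{L^2}^2 .
\]
This proves necessity in c), also for Lipschitz symbols when $\alpha=1$.

Conversely, assume the condition in c) and let $a$ be given by Theorem \ref{inverse}. By \eqref{stechkin} with $m=\alpha+1$,
\[
2^{i\alpha}E_{2^i}(a)\lesssim\sum_{l\le i}2^{l-i}\,2^{l\alpha}s_{2^l-1},
\]
so the left-hand side is square summable in $i$. By Bernstein's inequality, the Littlewood--Paley pieces of the angular derivative $a^{(\alpha)}$ have square summable sup norms. The embedding $B^0_{\infty,2}\subseteq\mathrm{BMO}$ shows that their sum converges in BMO, so $a^{(\alpha)}\in\mathrm{VMO}$. By Sarason's theorem (see \cite{Pe}), an analytic VMO-function has the form $Pf$ with $f$ continuous. Here $f$ has mean zero. Integrating it $\alpha$ times gives $\tilde a\in C^\alpha(S^1)$ such that $P\tilde a-a$ is constant, and then $H_{\tilde a}=H_a$.
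\end{proof}

\begin{proof}[Proof of Corollary \ref{traces}]
Apply Theorem \ref{inverse} to $s_k=\mu_k(G)^{1/2}$. As just shown, the resulting analytic function $f$ lies in $C^{1/2}$. For $a=f+\bar f$ we have $P[a,P][P,a]=Pa(1-P)aP=H_fH_f^*$.
\end{proof}

\begin{remark}
If $s_k\le Ds_{2k+1}$ for all $k$, then \eqref{stechkin} with $2^m>D$ gives $s_n\le E_n(a)\le C_Ds_n$. So the approximation rate is optimal for all such sequences. For exponentially decaying sequences, \eqref{approx} gives Gevrey regularity but not analyticity. We do not know whether $E_{Cn}(a)\le Cs_n$ can be achieved for every sequence.
\end{remark}

\section{Sobolev mapping properties on Riemannian and contact manifolds}\label{sobsec}

In this section we prove Theorem \ref{sobolev}. We bound $\cK_k(a)$ by the $k$th largest oscillation of $a$, prove the upper estimate, and then use the upper estimate in the proof of the lower one.

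Let $\Lambda=(1+\Delta)^{1/2}$, $\sigma=-s$ and $\tau=s+\alpha$. We have to study
\[
A=A(a)=\Lambda^\tau[Q,a]\Lambda^\sigma\quad\text{on }L^2(M),\qquad \sigma,\tau\ge0,\quad\sigma+\tau=\alpha .
\]
Taking adjoints interchanges $\sigma$ and $\tau$, so we assume $\tau>0$. The endpoint case is then $\sigma=0$. Note that $p>2$. Implicit constants depend only on $M,Q,\alpha,s$ and on auxiliary exponents.

\subsection{Preliminaries}

We rescale so that $\operatorname{diam}M<1$, and write $a_B$ for the mean of $a$ over $B$ and $\mathcal M$ for the maximal operator. We use the following standard facts, which hold in both geometries.

\begin{enumerate}
\item[(F1)] Balls satisfy $|B(x,r)|\asymp r^d$ for $r\le1$. The Poincar\'e inequality gives, for Lipschitz $g$ and $G=\mathcal M|\nabla g|$, that $|g(x)-g(y)|\lesssim\varrho(x,y)(G(x)+G(y))$. See \cite{HK}.
\item[(F2)] The two-sided Gaussian bounds for the heat kernel \cite{JS} give $\|1_{[1,\lambda]}(\Lambda)\|_{L^1\to L^2}\lesssim\lambda^{d/2}$ and, for $0<\kappa<1$,
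\[
\|u\|_{W^\kappa}^2\asymp\|u\|_{L^2}^2+\iint\frac{|u(x)-u(y)|^2}{\varrho(x,y)^{d+2\kappa}}\rd x\rd y .
\]
They also give $W^\kappa\subseteq L^{2d/(d-2\kappa)}$, and hence $\|u\|_{L^2(B(x,r))}\lesssim r^\kappa\|u\|_{W^\kappa}$.
\item[(F3)] For $m\ge0$ we have $\Lambda^m\in\Psi^m$. Every $R\in\Psi^m$ is bounded from $W^m$ to $L^2$, and $|\nabla_x^i\nabla_y^lK_R|\lesssim\varrho^{-d-m-i-l}$ off the diagonal for $i,l\in\{0,1\}$. See \cite{BG,Po}.
\end{enumerate}

For $j\ge0$ choose a maximal $2^{-j}$-separated set $\{x_I:I\in\cI_j\}$. Let $\cI$ be the disjoint union of the $\cI_j$, and for $I\in\cI_j$ put
\[
r_I=2^{-j},\qquad B_I'=B(x_I,5r_I),\qquad B_I=B(x_I,20r_I).
\]
Choose partitions of unity $(\varphi_I)_{I\in\cI_j}$ with $\varphi_I\ge0$ vanishing outside $B(x_I,2r_I)$ and $\Lip(\varphi_I)\lesssim1/r_I$. Define
\[
S_ja=\sum_{I\in\cI_j}a_{B(x_I,r_I)}\varphi_I,\qquad D_Ia=\varphi_I\,(S_{j+1}a-S_ja)\quad(I\in\cI_j).
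\]
Then $S_0a$ is constant and $S_ja\to a$ in $L^1$. Since $D_I$ annihilates constants,
\begin{equation}\label{atom}
\|D_Ia\|_{L^\infty}+r_I\Lip(D_Ia)\lesssim\inf_{\lambda\in\C}r_I^{-d}\int_{B_I'}|a-\lambda| .
\end{equation}

Finally, let $\Lambda_j=(1+4^{-j}\Delta)^{1/2}$. For $0<\kappa<\theta$, the sum $\sum_{j\ge0}4^{-j\kappa}(1+\lambda)^\kappa(1+4^{-j}\lambda)^{-\theta}$ is bounded on $\lambda\ge0$. By the spectral theorem,
\begin{equation}\label{V}
V_{\kappa,\theta}u=\big(2^{-j\kappa}\Lambda^\kappa\Lambda_j^{-\theta}u\big)_{j\ge0}\quad\text{is bounded from $L^2$ to }\textstyle\bigoplus_jL^2 .
\end{equation}

\subsection{Oscillation numbers}

For $I\in\cI$ we set
\[
\osc_I=r_I^{-d-\alpha}\int_{B_I}|a-a_{B_I}|\quad\text{if }\sigma>0,\qquad \osc_I=\Omega(a,B_I)\quad\text{if }\sigma=0 .
\]
The second expression dominates a multiple of the first. By Campanato's criterion, $X\subseteq C^\alpha$ also when $\sigma=0$. Let $\omega_k=\inf\{t>0:\#\{I:\osc_I>t\}\le k\}$.

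\begin{prop}\label{oscprop}
For all $k\ge0$ we have $\cK_k(a)\lesssim\omega_k$.
\end{prop}

\begin{proof}
Suppose that $\cB=\{I:\osc_I>t\}$ has at most $k$ elements. Put $g_j=\sum_{I\in\cB\cap\cI_j}D_Ia$ and $g=\sum_jg_j$. We show that $\|\nabla g\|_{L^p}^p\lesssim kt^p$ and $[a-g]_X\lesssim t$.

For $x\in M$ let $\cI_j(x)=\{I\in\cI_j:\varrho(x,x_I)<3r_I\}$, a non-empty set. Call $j$ \emph{active} if $\cI_j(x)$ meets $\cB$, and \emph{full} if $\cI_j(x)\subseteq\cB$. Near $x$, we have $g_j=0$ if $j$ is not active, and $g_j=S_{j+1}a-S_ja$ if $j$ is full. If $j$ is not full, then $B(x,17\cdot2^{-j})\subseteq B_I$ for some $I\in\cI_j\setminus\cB$. Subtracting $a_{B_I}$ from $a$, we see that for such $j$ and almost every $x$,
\begin{equation}\label{notfull}
|\nabla g_j(x)|+|\nabla S_ja(x)|+|\nabla S_{j+1}a(x)|\lesssim t\,2^{j(1-\alpha)} .
\end{equation}
Over a maximal run $j_1,\dots,j_2$ of full levels, the $g_j$ telescope to $S_{j_2+1}a-S_{j_1}a$. The level $j_2+1$ is not full, and either $j_1-1$ is not full or $j_1=0$, in which case $S_{j_1}a$ is constant. By \eqref{notfull}, the run contributes $O(t2^{j_2(1-\alpha)})$ to $\nabla g(x)$. Summing a geometric series gives $|\nabla g(x)|\lesssim t\max_{j\text{ active}}2^{j(1-\alpha)}$. Since $(1-\alpha)p=d$,
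\[
\int_M|\nabla g|^p\lesssim t^p\sum_{I\in\cB}r_I^{-d}\,|B(x_I,3r_I)|\lesssim kt^p .
\]

Next, $a-g=S_0a+\sum_jh_j$ with $h_j=\sum_{I\in\cI_j\setminus\cB}D_Ia$. By \eqref{atom}, $\|h_j\|_{L^\infty}+2^{-j}\Lip(h_j)\lesssim t2^{-j\alpha}$. So $a-g$ has H\"older seminorm $O(t)$, which completes the proof for $\sigma>0$.

Let $\sigma=0$ and let $B$ be a ball of radius $r\le1$. The sum of the $h_j$ with $2^{-j}>r$ has Lipschitz constant $O(tr^{\alpha-1})$, so it contributes $O(t)$ to $\Omega(a-g,B)$. On $B$ the remaining terms add up to $h=\sum_{I\in\mathcal G}D_Ia$, where $\mathcal G$ consists of the $I\notin\cB$ with $r_I\le r$ and $B(x_I,2r_I)\cap B\ne\emptyset$. By the boundedness of $V_{\alpha,1}^*$ and by \eqref{atom},
\[
\|h\|_{W^\alpha}^2\lesssim\sum_{I\in\mathcal G}r_I^{-d-2\alpha}\int_{B_I'}\int_{B_I'}|a(x)-a(y)|^2\rd x\rd y .
\]
Vitali's selection gives a family $\mathcal R\subseteq\mathcal G$ with disjoint balls $B(x_R,r_R)$ such that every $B_I'$, $I\in\mathcal G$, lies in some $B_R$, $R\in\mathcal R$. For fixed $x,y$, the sum of $r_I^{-d-2\alpha}$ over all $I$ with $x,y\in B_I'$ is $O(\varrho(x,y)^{-d-2\alpha})$. Hence
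\[
\|h\|_{W^\alpha}^2\lesssim\sum_{R\in\mathcal R}|B_R|\,\osc_R^2\lesssim t^2|B|,
\]
and $\Omega(h,B)\lesssim t$ by (F2).
\end{proof}

\subsection{The upper estimate}

We begin with a version of Cwikel's argument.

\begin{lem}\label{cwikel}
Let $0\le G\in L^p$, and let $T_j$, $j\ge0$, be integral operators whose possibly matrix-valued kernels are supported in $2^{-j-1}\le\varrho\le9\cdot2^{-j}$ and bounded by $2^{jd(1-1/p)}(G(x)+G(y))$. Then $\bigoplus_jT_j$ and $\sum_jT_j$ have $\cL^{p,\infty}$-norm $O(\|G\|_{L^p})$.
\end{lem}

\begin{proof}
Splitting the kernels according to whether $G(x)\ge G(y)$, and taking adjoints, we may omit the term $G(y)$. For $t>0$ write $T_j=T_j'+T_j''$, where $T_j'$ is the part on which $G(x)\le t2^{jd/p}$. Summing a geometric series gives $\sum_j|T_j'u|\lesssim t\,\mathcal Mu$. So the sum and the direct sum of the $T_j'$ have norm $O(t)$. As $p>2$,
\[
\sum_j\|T_j''\|_{\cL^2}^2\lesssim\sum_j2^{jd(1-2/p)}\int_{G>t2^{jd/p}}G^2\lesssim t^{2-p}\|G\|_{L^p}^p .
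\]
The supports of the kernels have bounded overlap, so this also bounds $\|\sum_jT_j''\|_{\cL^2}^2$. In both cases, at most $O(t^{-p}\|G\|_{L^p}^p)$ singular values exceed $Ct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}a)]
Since $\mu_k(A(a))\le\|A(a-g)\|+\mu_k(A(g))$, it suffices to prove, for $h\in X$ and Lipschitz $g$, that
\begin{equation}\label{two}
\|A(h)\|\lesssim[h]_X,\qquad\|A(g)\|_{\cL^{p,\infty}}\lesssim\|\nabla g\|_{L^p}.
\end{equation}
We normalize $[h]_X\le1$ and put $G=\mathcal M|\nabla g|$.

\emph{The case $\sigma>0$.} Let $\chi_j(x,y)=\sum\varphi_I(x)\varphi_J(y)$, summed over $I,J\in\cI_j$ with $\varrho(x_I,x_J)\le5\cdot2^{-j}$. Let $Q_j$ be the operator with kernel $(\chi_j-\chi_{j+1})K_Q$, which is supported in $2^{-j-1}\le\varrho\le9\cdot2^{-j}$. For H\"older continuous $a$ we have $[Q,a]=\sum_j[Q_j,a]$ in norm. Indeed, the difference is a compact operator with kernel supported on the diagonal, hence zero. Fix $\theta$ with $\max(\sigma,\tau)<\theta<\alpha$. Then
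\begin{equation}\label{factor}
A(a)=V_{\tau,\theta}^*\Big(\bigoplus_j2^{j\alpha}\Lambda_j^\theta[Q_j,a]\Lambda_j^\theta\Big)V_{\sigma,\theta}.
\end{equation}

Put $L_ju=(u,2^{-j}\nabla u)$. Since $\|L_ju\|=\|\Lambda_ju\|$, the operator $\Lambda_j^\theta$ is $L_j$ followed by a contraction. For an integral operator $T$, the kernel of $L_jTL_j^*$ is obtained by applying $L_j$ in both variables. By (F1) and (F3), the kernel of $L_jQ_jL_j^*$ is $O(2^{jd})$, and that of $L_j[Q_j,g]L_j^*$ is $O(2^{j(d-1)}(G(x)+G(y)))$. No second derivatives of $g$ occur, because $\nabla_x\nabla_y(g(y)-g(x))=0$. As $d-1+\alpha=d(1-1/p)$, the second estimate in \eqref{two} follows from \eqref{V}, \eqref{factor} and Lemma \ref{cwikel}.

By the same kernel bounds, Schur's test and $\Lip(S_jh)\lesssim2^{j(1-\alpha)}$,
\[
\|\Lambda_j^\theta Q_j\Lambda_j^\theta\|\lesssim1,\qquad\|\Lambda_j^\theta[Q_j,S_jh]\Lambda_j^\theta\|\lesssim2^{-j\alpha}.
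\]
For $i\ge j$, multiplication by $f_i=S_{i+1}h-S_ih$ has norm $O(2^{-i\alpha})$ on $L^2$, and $\|\Lambda_jf_i\Lambda_j^{-1}\|\lesssim2^{-i\alpha}2^{i-j}$. By interpolation and duality,
\[
\|\Lambda_j^{\pm\theta}(h-S_jh)\Lambda_j^{\mp\theta}\|\lesssim\sum_{i\ge j}2^{-i\alpha}2^{\theta(i-j)}\lesssim2^{-j\alpha}.
\]
Hence $\|\Lambda_j^\theta[Q_j,h]\Lambda_j^\theta\|\lesssim2^{-j\alpha}$, and \eqref{factor} gives the first estimate in \eqref{two}.

\emph{The case $\sigma=0$.} We have $A(a)=[\Lambda^\alpha Q,a]-[\Lambda^\alpha,a]Q$, so it is enough to prove \eqref{two} for $[R,\cdot\,]$ with $R\in\Psi^\alpha$. The commutator $[R,g]$ is the integral operator with kernel $K_R(x,y)(g(y)-g(x))$. This holds for smooth $g$ because the commutator has negative order, and for Lipschitz $g$ by approximation. The kernel is $O(\varrho^{-d(1-1/p)}(G(x)+G(y)))$, so Lemma \ref{cwikel} applies to its dyadic pieces.

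Since $h\in C^\alpha$, the off-diagonal kernel $K_R(x,y)(h(y)-h(x))$ of $[R,h]$ is a Calder\'on--Zygmund kernel with H\"older exponent $\alpha$. By the $T(1)$ theorem on spaces of homogeneous type \cite{DJS}, $[R,h]$ is bounded if it and its adjoint send each normalized bump to a function of $L^2$-norm $O(r^{d/2})$. A normalized bump is a function $\varphi$ supported in a ball $B=B(x,r)$, $r\le1$, with $|\varphi|\le1$ and $\Lip(\varphi)\le1/r$.

To check this, we may assume $h(x)=0$, so that $|h(y)|\lesssim\varrho(x,y)^\alpha$. Then (F2) and $\Omega(h,2B)\le1$ give $\|R(h\varphi)\|_{L^2}\lesssim\|h\varphi\|_{W^\alpha}\lesssim r^{d/2}$. Moreover, $\|hR\varphi\|_{L^2(2B)}\lesssim r^\alpha\|\varphi\|_{W^\alpha}\lesssim r^{d/2}$, while $|h(y)R\varphi(y)|\lesssim r^d\varrho(x,y)^{-d}$ outside $2B$. This is the required bound. The adjoint $-[R^*,\bar h]$ has the same form.
\end{proof}

\subsection{The lower estimate}

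From now on $Q$ is non-degenerate, and we may assume that $A$ is bounded.

\begin{lem}\label{test}
There are $r_1,C>0$ such that for each $I$ with $r_I\le r_1$ some function $e_I$ satisfies
\[
|e_I|\le r_I^{-d/2}1_{B(x_I,Cr_I)},\qquad\osc_I\lesssim r_I^{-\sigma}\|A\Lambda^{-\sigma}e_I\|_{L^2}.
\]
\end{lem}

\begin{proof}
Write $r=r_I$ and $B=B_I$, and let $L$ be a large constant. If $Lr\le r_0$, there is a $y_0$ with $\varrho(x_I,y_0)\ge Lr$ such that $K_0=K_Q(x_I,y_0)$ has modulus at least $c(Lr)^{-d}$. By (F3), $\varrho(x_I,y_0)\lesssim Lr$. Put $\tilde B=B(y_0,r)$. Again by (F3), we can fix $L$ so large that $B$ and $\tilde B$ are at distance at least $Lr/2$ and $|K_Q-K_0|\le|K_0|/6$ on $B\times\tilde B$.

Let $\eta$ be the mean of $|a(x)-a(y)|$ over $B\times\tilde B$. By the triangle inequality, either the mean of $|a-a_{\tilde B}|$ over $B$ or that of $|a-a_B|$ over $\tilde B$ is at least $\eta/3$. So there are unimodular functions $f$ on $B$ and $e$ on $\tilde B$, one of them constant, such that the mean of $f(x)(a(y)-a(x))e(y)$ has modulus at least $\eta/3$. Extending $e$ by zero, we get
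\[
\Big|\int_Bf\,[Q,a]e\Big|\ge\tfrac16|B|\,|\tilde B|\,|K_0|\,\eta\gtrsim r^d\eta .
\]
The Cauchy--Schwarz inequality and (F2) now give
\begin{equation}\label{eta}
r^{-\alpha}\eta\lesssim r^{-\sigma-d/2}\|[Q,a]e\|_{W^\tau}.
\end{equation}
If $\sigma>0$, then $\osc_I\lesssim r^{-\alpha}\eta$, and we take $e_I=r^{-d/2}e$.

If $\sigma=0$, we use the identity
\[
a-a_B=\frac{Q\big((a-a_B)1_{\tilde B}\big)-[Q,a]1_{\tilde B}}{Q1_{\tilde B}}\qquad\text{on }B .
\]
On $B$, the denominator has modulus comparable to $1$ and Lipschitz constant $O(1/r)$. The first term of the numerator is $O(\eta)$ and has Lipschitz constant $O(\eta/r)$. Using (F2) for the second term, we obtain
\[
\Omega(a,B)\lesssim r^{-\alpha}\eta+r^{-d/2}\|[Q,a]1_{\tilde B}\|_{W^\alpha}.
\]
By \eqref{eta}, one of $r^{-d/2}e$ and $r^{-d/2}1_{\tilde B}$ can serve as $e_I$.
\end{proof}

These test functions are not almost orthogonal across scales. The next estimate serves as a substitute.

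\begin{lem}\label{synthesis}
Let $\mathcal F$ be a set of at most $m$ indices with $r_I\le r_1$, and let $E:\ell^2(\mathcal F)\to L^2(M)$ send the $I$th basis vector to $r_I^{-\sigma}\Lambda^{-\sigma}e_I$. If $2\le q<\infty$ and $1/q>\sigma/d$, then $\|E\|_{\cL^q}\lesssim m^{1/q}$.
\end{lem}

\begin{proof}
We use the inequality $\|\cdot\|_{\cL^q}\le\|\cdot\|_{\cL^2}^{2/q}\|\cdot\|^{1-2/q}$, and the bounded overlap of the supports of the $e_I$ within one level.

Let $\sigma>0$ and $\Pi_i=1_{[2^i,2^{i+1})}(\Lambda)$. Write $E=\sum_{l\in\Z}E_l$, where $E_l$ is obtained by applying $\Pi_{j-l}$ to the columns with $I\in\cI_j$. In $E_l$ different levels have orthogonal ranges, so $\|E_l\|\lesssim2^{l\sigma}$. By (F2), $\|\Pi_{j-l}e_I\|_{L^2}^2\lesssim\min(1,2^{-ld})$. Hence $\|E_l\|_{\cL^q}\lesssim m^{1/q}2^{l\sigma}\min(1,2^{-ld/q})$, which is summable over $l\in\Z$.

Let $\sigma=0$. Write the Gram matrix as $E^*E=\sum_{l\in\Z}Z_l$, where $Z_l$ contains the entries whose levels differ by $l$. Then $\|Z_l\|\lesssim1$. The entries of $Z_l$ are $O(2^{-|l|d/2})$, and the support of $e_I$ meets boundedly many supports from any given coarser or equal level. So $\|Z_l\|_{\cL^2}^2\lesssim m2^{-|l|d}$. Summing over $l$ gives $\|E\|_{\cL^{2q}}^2=\|E^*E\|_{\cL^q}\lesssim m^{1/q}$. Since $E$ has rank at most $m$, H\"older's inequality completes the proof.
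\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}b)]
Let $m_0$ be the number of indices with $r_I>r_1$. Put $m=N(k+1)$, where the integer $N>2m_0$ will be fixed below. By Lemma \ref{test}, and by Lemma \ref{synthesis} for a single index, $\osc_I\lesssim\|A\|$ whenever $r_I\le r_1$. Hence $\omega_m<\infty$. By part a), the definition of $\cK_i$ and Proposition \ref{oscprop},
\begin{equation}\label{head}
\mu_i(A)\lesssim\cK_i(a)\le\Big(\frac{m+1}{i+1}\Big)^{1/p}\cK_m(a)\lesssim\Big(\frac m{i+1}\Big)^{1/p}\omega_m,\qquad i\le m .
\end{equation}

We may assume that $\omega_m>0$. Then there is a set $\mathcal F$ of between $m/2$ and $m$ indices with $r_I\le r_1$ and $\osc_I>\omega_m/2$. For the corresponding operator $E$, Lemma \ref{test} gives $m^{1/2}\omega_m\lesssim\|AE\|_{\cL^2}$.

Since $d\ge2$ and $\tau>0$, we have $\sigma/d+1/p=(1-\tau)/d<1/2$. So we can choose $q$ and $u$ with
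\[
\frac1q+\frac1u=\frac12,\qquad\frac1q>\frac\sigma d,\qquad\frac1u>\frac1p .
\]
Let $A=U|A|$ be the polar decomposition and $A'=U(|A|-\mu_k(A))_+$. Then $\|A-A'\|\le\mu_k(A)$, the rank of $A'$ is at most $k$, and \eqref{head} gives $\|A'\|_{\cL^u}\lesssim\omega_m\,m^{1/p}(k+1)^{1/u-1/p}$. By Lemma \ref{synthesis},
\[
\omega_m\lesssim m^{-1/2}\big(\mu_k(A)\|E\|_{\cL^2}+\|A'\|_{\cL^u}\|E\|_{\cL^q}\big)\lesssim\mu_k(A)+N^{1/p-1/u}\,\omega_m .
\]
The constants do not depend on $N$, so for a large fixed $N$ the last term can be absorbed. Thus $\omega_m\lesssim\mu_k(A)$, and \eqref{head} with $i=k$ gives $\cK_k(a)\lesssim N^{1/p}\mu_k(A)$.
\end{proof}

\begin{remark}
If $a$ is H\"older continuous with exponent $\beta\in(\alpha,1]$, then $\osc_I\lesssim r_I^{\beta-\alpha}$. Proposition \ref{oscprop} and Theorem \ref{sobolev} then show that $[Q,a]:W^s\to W^{s+\alpha}$ has singular values $O(k^{-(\beta-\alpha)/d})$ for all $s\in[-\alpha,0]$. These estimates interpolate between \eqref{gga} and \eqref{ggb}.
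\end{remark}

\end{document}
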